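\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbb I}
\newcommand{\D}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The degree threshold for Gaussian universality\\ of symmetric polynomials of high-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard Gaussian universality bounds for a degree-$m$ polynomial of $n$ independent observations decay like $n^{-c/m}$, and are void once $m$ is of order $\log n$. We remove this barrier for symmetric multilinear polynomials, that is, for U-statistics of high-dimensional vectors, and determine what replaces it. To each data distribution and sample size we attach one number $\lambda$, computed from the one-dimensional projections of the data. For every $m\ge4$, the largest Kolmogorov distance between a U-statistic of degree at most $m$ and its Wiener chaos counterpart equals $\min\{1,m/\lambda\}$ up to absolute constants. This holds for every sample size, every dimension and every distribution with finite variance. For skewed data whose projections have bounded kurtosis, the worst-case error of replacing the data by Gaussians is of exact order $\min\{1,mn^{-1/6}\}$, so universality holds uniformly if and only if $m=o(n^{1/6})$. As applications, we obtain a Lindeberg--Feller criterion for polynomials of growing degree, bounds for U-statistics that are uniform across degeneracy, and universality for V-statistics of polynomially large degree. The proof rests on a sharp inequality that compares a Gaussian polynomial with all of its derivatives at once.
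\end{abstract}

\section{Introduction}

Gaussian universality is the principle that a statistic of many independent vectors depends on their law mainly through its first two moments. If $Z_j$ is a Gaussian vector with the mean and covariance of $X_j\in\R^d$, the principle reads
\begin{equation}\label{eq:univ}
q(X_1,\dots,X_n)\;\approx\;q(Z_1,\dots,Z_n)\qquad\text{in distribution.}
\end{equation}
We measure the error in the Kolmogorov distance $\dK$, and allow the dimension, the data distribution and the statistic to change with $n$.

For polynomials of degree $m$, the basic result is the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. Huang, Austern and Orbanz \cite{HAO} extend it to high-dimensional vectors and ask when \eqref{eq:univ} fails. Under a third moment condition, their bound for U-statistics is of order $mn^{-1/(6m+2)}$. They also construct U-statistics of even degree whose error is at least of order $n^{-1/(6m)}$. Together, these results suggest that universality ends at degree $\log n$. However, the data in their construction are so heavy-tailed in one direction that the central limit theorem already fails there. The example says nothing about, for instance, vectors with independent bounded coordinates. The following question therefore remains:
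\begin{center}
\emph{For a given data distribution, up to which degree does universality hold, and with what error?}
\end{center}
We answer it for symmetric multilinear polynomials. The answer is given by a number $\lambda$ that we call the \emph{bandwidth} of the data. Informally, $\lambda$ is the largest frequency at which the characteristic function of the normalised sum is within a constant factor of the Gaussian one. Our main results are:
\begin{enumerate}[label=(\roman*)]
\item An upper bound $Cm/\lambda$ on the error in \eqref{eq:univ}, and on the error of the Wiener chaos approximation (Theorem~\ref{thm:upper}). It does not involve the dimension or the coefficients of the polynomial.
\item A sharp bound on all derivatives of a Gaussian polynomial relative to its value (Theorem~\ref{thm:deriv}). It replaces the Carbery--Wright inequality in the proof of (i).
\item A matching lower bound $c\min\{1,m/\lambda\}$ for the chaos approximation, valid for \emph{every} distribution of i.i.d.\ data (Theorem~\ref{thm:lower}). It carries over to \eqref{eq:univ} unless $\lambda$ has its largest possible order, $n^{1/4}$.
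\end{enumerate}
These results have the following consequences.
\begin{itemize}
\item \textbf{The exponent does not depend on the degree.} If the standardised projections of the data have bounded third moments, the error is $O(mn^{-1/6})$. Neither the factor $m$ nor the exponent can be improved (Section~\ref{sec:rates}).
\item \textbf{The threshold degree is a power of $n$.} For the chaos approximation it is $n^{1/6}$ for skewed data, $n^{1/4}$ for data without skewness, and $n^{1/2-1/\alpha}$ for tails of index $\alpha\in(2,3)$.
\item \textbf{The worst case is one-dimensional.} Up to constants, no polynomial in any number of variables is approximated worse than the worst polynomial of a single projection. This gives a necessary and sufficient condition of Lindeberg--Feller type (Section~\ref{sec:LF}).
\item \textbf{Degeneracy plays no role.} The bounds are uniform over the relative sizes of the Hoeffding components, and allow imbalanced samples (Section~\ref{sec:kernels}).
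\end{itemize}

\subsection{Related work}

\emph{Invariance principles.} The comparison of multilinear forms with Gaussian ones goes back to Rotar' \cite{Rotar}. The Kolmogorov bounds of \cite{MOO,HAO} smooth an indicator at a fixed scale and then apply the Carbery--Wright inequality \cite{CW}. This step is the source of the exponent $1/m$. Kane \cite{KaneStructure} avoids it for polynomials on the cube that satisfy a stronger regularity condition. His constants depend on the degree through a decomposition whose size is bounded by an Ackermann function. We know of no earlier uniform bound for U-statistics that reaches degree $\log n$.

\medskip
\emph{Chaos approximation of U-statistics.} The limit theorem for fixed kernels is due to Rubin and Vitale \cite{RV} and to Dynkin and Mandelbaum \cite{DM}. Our operator formulation is a version of the generating function used in \cite{DM}. For degree two, Bentkus and G\"otze \cite{BG} obtain an expansion with error $O(n^{-1})$ when nine eigenvalues are non-zero. Without spectral assumptions, the error can be of order $n^{-1/12}$ \cite{HO}. Recent work treats concentration functions across degeneracy \cite{CK} and maxima of canonical statistics \cite{CH}, in both cases for degree two.

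\medskip
\emph{Polynomial threshold functions.} The idea of comparing a polynomial with its own derivatives, and of building a mollifier from the ratios, comes from work on pseudorandom generators by Kane \cite{KanePRG}, by O'Donnell, Servedio, Tan and Kane \cite{OSTK}, and by Kelley and Meka \cite{KM}. Such mollifiers are combined with Lindeberg's method in \cite{DKLP,Wan} to prove testing lower bounds. Kelley and Meka bound the ratios of consecutive derivatives, which gives Theorem~\ref{thm:deriv} with $m^3$ in place of $m$. Our proof uses Kane's restriction to random circles \cite{KaneGSA} and a Gaussian projection step as in \cite{KM}. It gains the sharp order by treating all derivatives together.

\medskip
\emph{Exact rates.} For sums, two-sided bounds in terms of truncated moments are classical \cite{Hall}, and Theorems~\ref{thm:upper} and~\ref{thm:lower} are a polynomial analogue. Our replacement argument bounds an error by a fraction of itself, in the spirit of inductive proofs of the Berry--Esseen theorem such as \cite{Bolthausen}.

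\section{Main results}

The letters $C,c$ denote positive absolute constants that may change between occurrences, and $\asymp$ means equality up to such constants. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $G$ for a standard Gaussian vector in $\R^d$.

Throughout, $X_1,\dots,X_n$ are independent centred random vectors in $\R^d$ whose covariance matrices satisfy $\Sigma_1+\dots+\Sigma_n=I_d$. The vectors $Z_j\sim\mathcal N(0,\Sigma_j)$ are independent of each other and of the data. In the i.i.d.\ case we write $X_j=Y_j/\sqrt n$, so that $Y_1$ has identity covariance. This normalisation is then no restriction, because the class of statistics below is unchanged when one affine map is applied to all observations.

\subsection{Universality of symmetric multilinear polynomials}

Let $P(x)=\sum_{k=0}^m\langle T_k,x^{\otimes k}\rangle$ be a polynomial on $\R^d$, with symmetric tensors $T_k$. It defines the U-statistic
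\begin{equation}\label{eq:q}
q_P(x_1,\dots,x_n)\;:=\;\sum_{k=0}^m\ \sum_{j_1,\dots,j_k\text{ distinct}}\langle T_k,x_{j_1}\otimes\dots\otimes x_{j_k}\rangle\;=\;\Big[\prod_{j=1}^n(1+x_j\cdot\nabla)P\Big](0).
\end{equation}
Every symmetric polynomial of degree at most $m$ that is affine in each $x_j$ has this form. Its Wiener chaos counterpart is $w_P(G)$, where $w_P:=e^{-\Delta/2}P$ and $\Delta$ is the Laplacian. In other words, $w_P$ is obtained by replacing each monomial of $P$ with the corresponding Hermite polynomial. We study the worst-case errors
\[
\D_m:=\sup_{\deg P\le m}\dK\big(q_P(X),w_P(G)\big),\qquad
\D_m^Z:=\sup_{\deg P\le m}\dK\big(q_P(X),q_P(Z)\big).
\]
To define the bandwidth, put
\[
\chi_j(u):=\E\Big[e^{\ii\langle u,X_j\rangle}-1+\tfrac12\langle u,X_j\rangle^2\Big],\qquad
\Lambda_j(r):=\max_{|u|\le r}|\chi_j(u)|,\qquad \Lambda:=\sum_{j=1}^n\Lambda_j .
\]
The function $\Lambda$ is continuous, non-decreasing and unbounded, and $\Lambda(0)=0$. The \emph{bandwidth} is
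\[
\lambda\;:=\;\max\{r:\Lambda(r)\le1\}.
\]
It depends only on one-dimensional projections. For i.i.d.\ data, $1\le\lambda\le Cn^{1/4}$ by Lemma~\ref{lem:basic}.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $n,d,m\ge1$,
\[
\max\{\D_m,\D_m^Z\}\;\le\;C\,\frac m\lambda .
\]
\end{theorem}

The proof, in Appendix~\ref{app:upper}, applies Lindeberg's method to the commuting operators in \eqref{eq:q}. The sign of a polynomial is approximated by its value divided by a weighted norm of all its derivatives. This ratio is scale-free, so small values of the polynomial cause no loss. Moreover, differentiation is bounded in the weighted norm, so each replacement is a small relative perturbation, whatever the degree.

\begin{example}[A heuristic for the rate]
Let $d=1$ and $w_P(x)=x^4$, so that $w_P(G)\ge0$. If $S=\sum_jX_j$ and $\kappa=\E Y_1^3\ne0$, the leading terms of $q_P(X)$ near $S=0$ are $S^4+8\kappa n^{-1/2}S$. This is negative on an interval of length of order $n^{-1/6}$. A polynomial of degree $m$ has room for order $m$ such defects, which suggests an error of order $mn^{-1/6}$.
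\end{example}

\subsection{Derivatives of a Gaussian polynomial}

For a polynomial $w$ and a point $x$ with $w(x)\neq0$, define
\[
M_w(x):=\max_{k\ge1}\Big(\frac{|\nabla^kw(x)|}{|w(x)|}\Big)^{1/k}.
\]

\begin{theorem}[Derivative bound]\label{thm:deriv}
For every non-zero real polynomial $w$ of degree at most $m$ on $\R^d$ and every $t>0$,
\[
\P\big(M_w(G)>t\big)\;\le\;C\,\frac mt .
\]
\end{theorem}

The example $w(x)=x_1^m$, for which $M_w(x)\ge m/|x_1|$, shows that the bound is sharp for all $t\ge m$. The proof is in Appendix~\ref{app:deriv}.

\subsection{A matching lower bound for every distribution}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $X_1,\dots,X_n$ be i.i.d.\ and $m\ge4$. Then
\[
c\,\min\Big\{1,\frac m\lambda\Big\}\;\le\;\D_m\;\le\;C\,\min\Big\{1,\frac m\lambda\Big\}.
\]
The lower bound remains true if $P$ is restricted to polynomials of a single linear form. There is an absolute constant $c_0>0$ such that, whenever $\lambda\le c_0n^{1/4}$, the same two-sided estimate holds for $\D^Z_m$.
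\end{theorem}

The proof, in Appendix~\ref{app:lower}, is by compactness and does not give a numerical value for $c$. Some lower limit on $m$ is needed, since $m=1$ enjoys the Berry--Esseen rate. Some condition is also needed for $\D_m^Z$, which vanishes for Gaussian data.

\begin{remark}[Comparison with \cite{HAO}]
In the example of \cite{HAO}, one standardised coordinate of $X_j$ makes a jump of order one with probability of order $1/n$. Hence $\lambda$ is bounded and $\D_m$ does not tend to zero. Their error decays, slowly, because their polynomial gives this coordinate a small weight. The two approaches have different scopes. The bound in \cite{HAO} uses moments of one given polynomial, which need not be symmetric. Ours uses all projections of the data and is uniform over symmetric polynomials. Without symmetry no uniform bound is possible, as the statistic $x_1$ shows.
\end{remark}

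\section{Applications}

Proofs for this section are in Appendix~\ref{app:appl}. Unless stated otherwise, the data are i.i.d.

\subsection{Explicit rates and threshold degrees}\label{sec:rates}

Define the directional moments
\[
b_\nu:=\sup_{|u|=1}\|\langle u,Y_1\rangle\|_{L_\nu},\qquad \kappa:=\sup_{|u|=1}\big|\E\langle u,Y_1\rangle^3\big| .
\]
The quantity $b_4$ is bounded independently of $d$ for log-concave vectors, and for vectors with independent coordinates whose fourth moments are bounded.

\begin{corollary}\label{cor:rates}
\begin{enumerate}[label=(\roman*)]
\item For $\nu\in(2,3]$ and $m\ge1$, both $\D_m$ and $\D_m^Z$ are at most $C\,b_\nu\,m\,n^{-\frac{\nu-2}{2\nu}}$.
\item If $b_4\le B$ and $\kappa\ge1/B$, both $\D_m$ and $\D_m^Z$ are of order $\min\{1,mn^{-1/6}\}$.
\item If $b_4\le B$ and $\kappa=0$, then $\D_m$ is of order $\min\{1,mn^{-1/4}\}$, and $\D_m^Z$ is at most of this order.
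\item If $d=1$ and $Y_1$ has a fixed law with $\P(|Y_1|>x)$ of order $x^{-\alpha}$ as $x\to\infty$, where $\alpha\in(2,3)$, then both $\D_m$ and $\D_m^Z$ are of order $\min\{1,mn^{-\frac{\alpha-2}{2\alpha}}\}$.
\end{enumerate}
Statements (ii)--(iv) hold for all $m\ge4$ and $n\ge n_0$. The implied constants and $n_0$ depend only on $B$ in (ii) and (iii), and only on the law of $Y_1$ in (iv).
\end{corollary}

When $b_\nu$ is bounded, (i) improves the rate $mn^{-(\nu-2)/(2\nu m+2)}$ of \cite{HAO} by removing the degree from the exponent.

\subsection{A necessary and sufficient condition for chaos approximation}\label{sec:LF}

\begin{corollary}\label{cor:LF}
Let $d$, the law of $Y_1$, and $m\ge4$ depend on $n$ in any way. Put $\xi_u:=m\langle u,Y_1\rangle/\sqrt n$. Then $\D_m\to0$ if and only if, uniformly over unit vectors $u$,
\[
n\,\E\big[\xi_u^2\,\ind_{\{|\xi_u|>1\}}\big]\to0,\qquad
n\,\E\big[\xi_u^3\,\ind_{\{|\xi_u|\le1\}}\big]\to0,\qquad
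n\,\E\big[\xi_u^4\,\ind_{\{|\xi_u|\le1\}}\big]\to0 .
\]
\end{corollary}

For bounded $m$, this is Lindeberg's condition, uniformly over directions. Thus a central limit theorem that holds uniformly for linear statistics implies a uniform limit theorem at every fixed degree, with no restriction on the dimension.

\subsection{U-statistics with general kernels and imbalanced samples}\label{sec:kernels}

Let $V_1,\dots,V_n$ be i.i.d.\ with law $\mu$ on any measurable space. Let $I_k$ be the $k$-fold Wiener--It\^o integral over $L_2(\mu)$, with $I_0$ the identity on constants.

\begin{corollary}\label{cor:kernel}
Let $\mathcal F$ be a closed separable subspace of centred functions in $L_2(\mu)$, with $\|g\|_{L_3}\le b\|g\|_{L_2}$ for all $g\in\mathcal F$. For all symmetric kernels $u_k\in\mathcal F^{\otimes k}$,
\[
\dK\Big(\sum_{k=0}^mn^{-k/2}\sum_{j_1,\dots,j_k\text{ \rm distinct}}u_k(V_{j_1},\dots,V_{j_k}),\ \sum_{k=0}^mI_k(u_k)\Big)\;\le\;C\,b\,m\,n^{-1/6}.
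\]
\end{corollary}

The kernels may have any relative sizes. The bound therefore holds throughout the transitions between Gaussian and non-Gaussian limits studied in \cite{HAO}, and requires no eigenvalue assumption.

Theorem~\ref{thm:upper} also covers several samples. Take independent standardised samples $(Y_j)$ and $(Y_j')$ of sizes $n_1$ and $n_2$, both with $b_3\le b$. Apply the theorem to the vectors $(Y_j/\sqrt{n_1},0)$ and $(0,Y'_j/\sqrt{n_2})$, for which $\Lambda(r)\le b^3r^3(n_1^{-1/2}+n_2^{-1/2})$. Every multilinear statistic of degree at most $m$ that is symmetric within each sample then satisfies \eqref{eq:univ} with error at most $Cbm\min\{n_1,n_2\}^{-1/6}$.

\subsection{V-statistics of large degree}

Polynomials of the sample mean are not multilinear, and their universality depends on the dimension \cite{HAO}. Theorem~\ref{thm:deriv} reduces the problem to a central limit theorem in the Wasserstein distance $\mathcal W_2$.

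\begin{corollary}\label{cor:V}
For every random vector $S$ in $\R^d$ and every polynomial $w$ of degree at most $m$,
\[
\dK\big(w(S),w(G)\big)\le C\big(m\,\mathcal W_2(S,G)\big)^{2/3}.
\]
If $S=n^{-1/2}\sum_jY_j$ and the coordinates of $Y_1$ are independent with fourth moments at most $B$, the right-hand side is at most $C(Bm^2d/n)^{1/3}$.
\end{corollary}

For such data, V-statistics with multilinear kernels are therefore universal whenever $m^2d=o(n)$.

\appendix
\section*{Appendices}

Appendix~\ref{app:basic} collects elementary facts about the bandwidth. Appendices~\ref{app:upper}, \ref{app:deriv} and~\ref{app:lower} prove the three theorems; Appendix~\ref{app:deriv} does not depend on the others. Appendix~\ref{app:appl} proves the corollaries.

\section{Properties of the bandwidth}\label{app:basic}

Put $\psi(x):=\min\{x^2,x^4\}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
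\item With $\xi=\langle u,X_j\rangle$, we have $|\chi_j(u)|\asymp\E\psi(\xi)+|\E[\xi^3\ind_{\{|\xi|\le1\}}]|$.
\item For $t>0$, we have $|\chi_j(tu)|\le C\max\{t^2,t^4\}|\chi_j(u)|$. Hence $\Lambda(tr)\le C\max\{t^2,t^4\}\Lambda(r)$.
\item For every square-integrable random variable $\zeta$, we have $\psi((\E\zeta^2)^{1/2})\le2\E\psi(\zeta)$.
\item The bandwidth $\lambda^Z$ of $Z_1,\dots,Z_n$ satisfies $\lambda^Z\ge c\lambda$. In the i.i.d.\ case, $\lambda\ge1$ and $\lambda^Z\asymp n^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\E\xi=0$ and the elementary bounds
\[
\cos x-1+\tfrac12x^2\asymp\psi(x),\qquad \big|\sin x-x+\tfrac16x^3\ind_{\{|x|\le1\}}\big|\le\psi(x).
\]
Part (b) follows from (a), because $\psi(tx)$ and $|tx|^3\,|\ind_{\{|tx|\le1\}}-\ind_{\{|x|\le1\}}|$ are both at most $\max\{t^2,t^4\}\psi(x)$. Part (c) is Jensen's inequality for the convex function $g(s)=s^2/(1+s)$, which satisfies $\psi(x)/2\le g(x^2)\le\psi(x)$.

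For (d), let $s=\E\xi^2$. The analogue of $\chi_j(u)$ for $Z_j$ is $e^{-s/2}-1+s/2\asymp\psi(\sqrt s)$. By (c) and (a) this is at most $C|\chi_j(u)|$, so (b) gives $\lambda^Z\ge c\lambda$. In the i.i.d.\ case, the analogue of $\Lambda(r)$ is of order $\min\{r^2,r^4/n\}$, so $\lambda^Z\asymp n^{1/4}$. Finally, $|\chi_j(u)|\le\E\xi^2=|u|^2/n$, so $\Lambda(1)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: Upper bound}\label{app:upper}

\subsection{A scale-free test function}

Fix $r>0$. Give the space $\mathcal P$ of real polynomials of degree at most $m$ on $\R^d$ the Euclidean norm
\[
\|h\|^2:=\sum_{k=0}^mr^{-2k}|\nabla^kh(0)|^2 .
\]
For $h\neq0$, define
\[
f(h):=\frac{h(0)}{\|h\|}\in[-1,1],\qquad V(h):=1-f(h)^2 .
\]
Considering the two signs of $h(0)$ separately gives
\begin{equation}\label{eq:sign}
\Big|\ind_{\{h(0)\le0\}}-\frac{1-f(h)}2\Big|=\frac{1-|f(h)|}2\le\frac{V(h)}2 .
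\end{equation}
Shifting the summation index gives, in any orthonormal coordinates,
\begin{equation}\label{eq:shift}
\sum_{l=1}^d\|\partial_lh\|^2=r^2\,V(h)\,\|h\|^2\le r^2\|h\|^2 .
\end{equation}
We use the random operators
\[
A_j:=1+X_j\cdot\nabla,\qquad B_j:=\exp\big(Z_j\cdot\nabla-\tfrac12\nabla^\top\Sigma_j\nabla\big).
\]
They commute. They are also invertible on $\mathcal P$, since each is the identity plus an operator that lowers the degree.

\subsection{Replacing one observation}

\begin{lemma}\label{lem:step}
There are absolute constants $c_1,C_1>0$ such that the following holds. If $\Lambda_j(2r)\le c_1$, then for every non-zero $h\in\mathcal P$ and $\phi\in\{f,V\}$,
\[
|\E\phi(A_jh)-\E\phi(B_jh)|\le C_1\Lambda_j(2r)V(h)\qquad\text{and}\qquad V(h)\le2\,\E V(B_jh).
\]
\end{lemma}

\begin{proof}
We may assume $\|h\|=1$. Write $v=V(h)$ and $\delta=\Lambda_j(2r)$. If $v=0$, then $h$ is constant and there is nothing to prove. Otherwise, let $L:\R^d\to\mathcal P$ be the map $Lx=x\cdot\nabla h$. By \eqref{eq:shift}, its Hilbert--Schmidt norm is $r\sqrt v$. Put $\epsilon^2=r^2\|\Sigma_j\|_{\rm op}$. By Lemma~\ref{lem:basic}(a) and (c), $\psi(\epsilon)\le C\delta$. For small $c_1$ we therefore have $\epsilon\le1$ and $\epsilon^4\le C\delta$.

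\medskip\noindent
\textbf{Taylor expansion.} For $y\in\mathcal P$, let $a(y)=y(0)$ and $b(y)=\langle h,y\rangle$. Both are at most $\|y\|$ in absolute value, and
\[
f(h+y)=\big(h(0)+a(y)\big)\big(1+2b(y)+\|y\|^2\big)^{-1/2}.
\]
For $\|y\|\le1/4$, expand in the three scalars $a(y)$, $b(y)$ and $\|y\|^2$ to get
\begin{equation}\label{eq:taylor}
\phi(h+y)=\phi(h)+\phi_1(y)+\phi_2(y)+\phi_3(y)+O(\|y\|^4).
\end{equation}
Here $\phi_k$ is a homogeneous polynomial of degree $k$ with $|\phi_k(y)|\le C\|y\|^k$, and all constants are absolute. Every cubic term contains a factor $a(y)$ or $b(y)$, so
\begin{equation}\label{eq:cubic}
\phi_3=aQ_1+bQ_2
\end{equation}
for quadratic forms with $|Q_i(y)|\le C\|y\|^2$. Since $|\phi|\le1$, the expansion \eqref{eq:taylor} remains true for all $y\ne-h$. For the same reason,
\begin{equation}\label{eq:large}
|\phi(h+y)-\phi(h)-\phi_1(y)-\phi_2(y)|\le C\psi(\|y\|)\qquad\text{if }\|y\|>1/4 .
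\end{equation}
We show that $\E\phi(A_jh)$ and $\E\phi(B_jh)$ are both equal to
\begin{equation}\label{eq:target}
\phi(h)+\E\phi_2(LX_j)+O(v\delta).
\end{equation}
This gives the first claim. It also gives the second for small $c_1$, because $|\E\phi_2(LX_j)|\le C\,\E\|LX_j\|^2\le C\epsilon^2v$.

\medskip\noindent
\textbf{The operator $A_j$.} Here $A_jh=h+y$ with $y=LX_j$. If $Q$ is a quadratic form with $|Q|\le C\|\cdot\|^2$, the matrix of $x\mapsto Q(Lx)$ has trace norm at most $Cr^2v$. Diagonalising it gives
\begin{equation}\label{eq:diag}
Q(y)=v\sum_l\beta_l\xi_l^2,\qquad \xi_l=\langle u_l,X_j\rangle,\qquad |u_l|=r,\qquad \sum_l|\beta_l|\le C .
\end{equation}
For $Q=\|\cdot\|^2$, the $\beta_l$ are probability weights. Using $v\le1$, then Lemma~\ref{lem:basic}(c) for these weights, and then Lemma~\ref{lem:basic}(a), we obtain
\begin{equation}\label{eq:psi}
\E\psi(\|y\|)\le2v\sum_l\beta_l\,\E\psi(\xi_l)\le Cv\delta .
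\end{equation}
By \eqref{eq:cubic} and \eqref{eq:diag}, $\phi_3(y)$ is a sum of two expressions of the form $v\sum_l\beta_l\,\eta\,\xi_l^2$. In each of them, $\eta=\langle u,X_j\rangle$ with $|u|\le r$ and $|\eta|\le\|y\|$. These expressions need not be integrable. We define $\tilde\phi_3$ by replacing every product $\eta\xi_l^2$ with $\tau(\eta,\xi_l)$, where
\[
\tau(\eta,\xi):=2\sin\eta\,(1-\cos\xi)=2\sin\eta-\sin(\eta+\xi)-\sin(\eta-\xi).
\]
Since $\E\sin\langle u,X_j\rangle=\Im\chi_j(u)$, we have $|\E\tau(\eta,\xi_l)|\le4\delta$. Hence $|\E\tilde\phi_3|\le Cv\delta$.

For $|\eta|\le1$, we have $|\eta\xi^2-\tau(\eta,\xi)|\le C(\psi(\eta)+\psi(\xi))$. Indeed, the left side is at most $2\xi^2$ if $|\xi|>1$, and at most $|\eta|^3\xi^2+\xi^4$ otherwise. We combine this with \eqref{eq:taylor} when $\|y\|\le1/4$. When $\|y\|>1/4$, we use \eqref{eq:large} and $|\tilde\phi_3|\le C$. In both cases,
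\[
\big|\phi(h+y)-\phi(h)-\phi_1(y)-\phi_2(y)-\tilde\phi_3\big|\le C\psi(\|y\|)+Cv\sum|\beta_l|\big(\psi(\eta)+\psi(\xi_l)\big),
\]
where the sum runs over both expressions. By \eqref{eq:psi} and Lemma~\ref{lem:basic}(a), the right side has expectation at most $Cv\delta$. As $\E\phi_1(y)=0$, this proves \eqref{eq:target} for $A_j$.

\medskip\noindent
\textbf{The operator $B_j$.} Choose coordinates in which $Z_j=(s_lg_l)_{l\le d}$, with independent standard normal variables $g_l$. The generating function of the Hermite polynomials $H_\alpha$ gives
\[
B_jh=h+\sum_{k\ge1}R_k,\qquad R_k=\sum_{|\alpha|=k}\frac{H_\alpha(g)}{\alpha!}\,s^\alpha\partial^\alpha h,\qquad R_1=LZ_j .
\]
By orthogonality and $k$ applications of \eqref{eq:shift},
\[
\E\|R_k\|^2\le\frac{\|\Sigma_j\|_{\rm op}^k}{k!}\sum_{l_1,\dots,l_k}\|\partial_{l_1}\cdots\partial_{l_k}h\|^2\le\frac{v\,\epsilon^{2k}}{k!}.
\]
On the $k$-th Wiener chaos, the $L_4$ norm is at most $3^{k/2}$ times the $L_2$ norm \cite[Chapter 5]{Janson}. By Minkowski's inequality, the same holds for vector-valued variables. With $R=\sum_{k\ge2}R_k$, it follows that
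\[
(\E\|R_1\|^4)^{1/4}\le C\sqrt v\,\epsilon,\qquad(\E\|R\|^4)^{1/4}\le C\sqrt v\,\epsilon^2 .
\]
Now insert $y=R_1+R$ into \eqref{eq:taylor}. The linear term has mean zero. Since $R_1$ and $R$ are uncorrelated, and $Z_j$ has the covariance of $X_j$,
\[
\E\phi_2(y)=\E\phi_2(R_1)+\E\phi_2(R)=\E\phi_2(LX_j)+O(v\epsilon^4).
\]
By symmetry, $\E\phi_3(R_1)=0$. By \eqref{eq:cubic}, $|\phi_3(y)-\phi_3(R_1)|\le C\|R\|(\|R_1\|+\|R\|)^2$, so $\E\phi_3(y)=O(v\epsilon^4)$. Finally, $\E\|y\|^4=O(v\epsilon^4)$. Since $\epsilon^4\le C\delta$, this proves \eqref{eq:target} for $B_j$.
\end{proof}

\subsection{Summing the replacements}

Replacing $P$ by $P-t$, it suffices to compare the two distribution functions at zero, and we may assume $P\neq0$. By Lemma~\ref{lem:basic}(b), we can choose $r=c\lambda$ so that $\Lambda(2r)\le\min\{c_1,1/(4C_1)\}$. Define
\[
h_j:=A_1\cdots A_jB_{j+1}\cdots B_nP,\qquad \bar V:=\max_{0\le j\le n}\E V(h_j).
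\]
Then $h_n(0)=q_P(X)$. With $G=\sum_jZ_j$, we also have $h_0=w_P(G+\cdot\,)$.

Let $h_j^\circ$ be the product defining $h_j$ with the $j$-th operator omitted. Then $h_j=A_jh_j^\circ$ and $h_{j-1}=B_jh_j^\circ$. Applying Lemma~\ref{lem:step} conditionally on $h_j^\circ$ gives, for $\phi\in\{f,V\}$,
\[
|\E\phi(h_j)-\E\phi(h_{j-1})|\le C_1\Lambda_j(2r)\,\E V(h_j^\circ)\le2C_1\Lambda_j(2r)\,\bar V .
\]
Summing yields $|\E\phi(h_j)-\E\phi(h_0)|\le\bar V/2$ for every $j$. The choice $\phi=V$ shows that $\bar V\le2\,\E V(h_0)$. The choice $\phi=f$ and \eqref{eq:sign} then give
\[
\big|\P(q_P(X)\le0)-\P(w_P(G)\le0)\big|\le2\,\E V(h_0).
\]
It remains to bound the right side. With $M=M_{w_P}(G)$, we have
\[
V(h_0)\le\min\Big\{1,\sum_{k\ge1}(M/r)^{2k}\Big\}\le\min\{1,2M^2/r^2\}.
\]
Theorem~\ref{thm:deriv} therefore gives
\[
\E V(h_0)\le\int_0^1\P\big(M>r\sqrt{s/2}\big)\,ds\le\frac{Cm}r .
\]
This proves $\D_m\le Cm/\lambda$. Applied to $Z_1,\dots,Z_n$, the same bound reads
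\begin{equation}\label{eq:Z}
\sup_{\deg P\le m}\dK\big(q_P(Z),w_P(G)\big)\le Cm/\lambda^Z .
\end{equation}
The bound on $\D_m^Z$ follows from the triangle inequality and Lemma~\ref{lem:basic}(d).\qed

\section{Proof of Theorem~\ref{thm:deriv}: Derivative bound}\label{app:deriv}

We use the Hardy--Littlewood maximal theorem in the following form; see \cite[Chapter I, Section 4]{Garnett}. Let $U\ge0$ be bounded, harmonic and $2\pi$-periodic in the upper half-plane. Let $U^*(\theta)$ be its supremum over the cone $\{\theta+x+\ii y:y>0,\ |x|\le y\}$. If $\Theta$ is uniform on $[0,2\pi]$, then $\P(U^*(\Theta)>s)\le C\,U(\ii\infty)/s$.

\begin{lemma}\label{lem:circle}
If $g$ is a non-zero real trigonometric polynomial of degree at most $m$, where $m\ge1$, then
\[
\P\big(|g^{(k)}(\Theta)|>t^k|g(\Theta)|\text{ for some }k\ge1\big)\le Cm/t .
\]
\end{lemma}

\begin{proof}
Write $g(\zeta)=e^{-\ii m\zeta}p(e^{\ii\zeta})$, where $p$ has degree at most $2m$. Replace each factor $z-a$ of $p$ with $|a|<1$ by $1-\bar az$. This produces a function
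\[
\tilde g(\zeta)=a_0\,e^{-\ii m\zeta}\prod_{l=1}^{2m}(1-a_le^{\ii\zeta}),\qquad |a_1|,\dots,|a_{2m}|\le1,
\]
with $|g|=|\tilde g|$ on the real line and $|g|\le|\tilde g|$ in the upper half-plane. In that half-plane,
\[
H(\zeta):=\ii\,\frac{\tilde g'(\zeta)}{\tilde g(\zeta)}=\frac12\sum_{l=1}^{2m}\frac{1+a_le^{\ii\zeta}}{1-a_le^{\ii\zeta}}
\]
has positive real part, and $H(\ii\infty)=m$. In particular, $|\tilde g(x+\ii y)|$ increases with $y\ge0$.

Let $H^*(\theta)$ be the supremum of $|H|$ over the cone at $\theta$, and suppose that $g(\theta)\ne0$. Since $g$ is real, $|g(\bar\zeta)|=|g(\zeta)|$. For every complex $\zeta$ we therefore have
\[
|g(\theta+\zeta)|\le\big|\tilde g(\theta+\Re\zeta+\ii|\zeta|)\big|\le|g(\theta)|\,e^{\sqrt2\,|\zeta|H^*(\theta)} .
\]
The second inequality follows by integrating $\tilde g'/\tilde g$ along a segment inside the cone. Cauchy's estimate on the circle of radius $k/(\sqrt2H^*(\theta))$, together with $k!\le k^k$, gives
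\[
|g^{(k)}(\theta)|\le(4H^*(\theta))^k|g(\theta)|\qquad\text{for all }k\ge1 .
\]
It remains to show that $\P(H^*(\Theta)>s)\le Cm/s$. The function $K=H/(H+s)$ satisfies $|K|\le1$ and $\Re K\ge|K|^2$. Wherever $|H|>s$, we have $|K|>1/2$ and hence $\Re K>1/4$. Apply the maximal theorem to $U=\Re K$, for which $U(\ii\infty)=m/(m+s)$.
\end{proof}

Let $G'$ be an independent copy of $G$, and put $g(\theta)=w(G\cos\theta+G'\sin\theta)$. Almost surely, this is a non-zero trigonometric polynomial of degree at most $m$. By rotation invariance, the law of $(g^{(k)}(\theta))_{k\ge0}$ does not depend on $\theta$. Lemma~\ref{lem:circle} thus gives
\begin{equation}\label{eq:rot}
\P\big(|g^{(k)}(0)|>t^k|g(0)|\text{ for some }k\ge1\big)\le Cm/t .
\end{equation}
The next lemma lets us pass from derivatives along the circle to the full derivative tensors.

\begin{lemma}\label{lem:top}
If $h$ is a real polynomial of degree $k\ge1$ on $\R^d$, then $\P\big(|h(G)|\ge c^k|\nabla^kh|/k!\big)\ge1/2$.
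\end{lemma}

\begin{proof}
Let $F$ be a non-zero polynomial map of degree at most $l$ into a Euclidean space, where $l\ge1$. Let $\gamma$ be an independent standard Gaussian vector in that space. Applying \eqref{eq:rot} to $\langle\gamma,F\rangle$, and keeping only the first derivative, gives
\[
\P\big(|\langle\gamma,\nabla F(G)G'\rangle|>t|\langle\gamma,F(G)\rangle|\big)\le Cl/t .
\]
Given $G$, the variable $\langle\gamma,\nabla F(G)G'\rangle$ has second moment $|\nabla F(G)|^2$ and fourth moment at most $9|\nabla F(G)|^4$. By the Paley--Zygmund inequality, its absolute value is at least $|\nabla F(G)|/2$ with probability at least $1/16$. By Chebyshev's inequality, $|\langle\gamma,F(G)\rangle|\le6|F(G)|$ with probability at least $35/36$. Both events occur with probability at least $1/30$. Hence $\P(|\nabla F(G)|>12t|F(G)|)\le Cl/t$, and integrating this tail gives
\[
\E\log^+\frac{|\nabla F(G)|}{l\,|F(G)|}\le C .
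\]
Take $F=\nabla^{k-l}h$ and sum over $l=1,\dots,k$. The product of the ratios telescopes, so
\[
\E\log^+\frac{|\nabla^kh|}{k!\,|h(G)|}\le Ck .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
Condition on $G=x$ with $w(x)\ne0$ and $M_w(x)>t$. Choose $k$ such that $|\nabla^kw(x)|>t^k|w(x)|$. Since
\[
g(\theta)=\sum_l\frac{\sin^l\theta}{l!}\big\langle\nabla^lw(x\cos\theta),(G')^{\otimes l}\big\rangle,
\]
the derivative $g^{(k)}(0)$ is a polynomial $h(G')$ of degree $k$ with leading part $\langle\nabla^kw(x),(G')^{\otimes k}\rangle$. Thus $\nabla^kh=k!\,\nabla^kw(x)$. By Lemma~\ref{lem:top}, with conditional probability at least $1/2$,
\[
|g^{(k)}(0)|\ge c^k|\nabla^kw(x)|>(ct)^k|g(0)| .
\]
Now \eqref{eq:rot} gives $\P(M_w(G)>t)\le2Cm/(ct)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: Lower bound}\label{app:lower}

The upper bounds are Theorem~\ref{thm:upper}. Until Section~\ref{sec:surrogates}, $\D_m$ denotes the supremum over polynomials of a single linear form. Suppose the lower bound is false. Then there is a sequence of sample sizes, dimensions, laws and degrees $m\ge4$ along which
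\begin{equation}\label{eq:contra}
\D_m\max\{1,\lambda/m\}\to0 .
\end{equation}
All limits below are taken along this sequence. Passing to a subsequence, we assume that $m$ is bounded or that $m\to\infty$.

\subsection{Reduction to a random differential operator}

Choose $u$ with $|u|\le\lambda$ and $n|\chi_1(u)|=1$. Put $\sigma=|u|$, $\xi_j=\langle u,X_j\rangle$ and $S=\sum_j\xi_j$. Define
\[
\Gamma_2=\sigma^2-\sum_j\xi_j^2,\qquad\Gamma_3=\sum_j\xi_j^3,\qquad\Gamma_4=\sum_j\xi_j^4,
\]
and the random entire function
\begin{equation}\label{eq:E}
\cE(z):=e^{\sigma^2z^2/2}\prod_j(1+\xi_jz)e^{-\xi_jz}
=1+\frac{\Gamma_2}2z^2+\frac{\Gamma_3}3z^3+\Big(\frac{\Gamma_2^2}8-\frac{\Gamma_4}4\Big)z^4+\cdots .
\end{equation}
We will show that $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$ tend to zero in probability, and that this contradicts $n|\chi_1(u)|=1$.

Let $w$ be a real polynomial of degree at most $m$ in one variable, and choose $P$ such that $w_P(x)=w(\langle u,x\rangle)$. Write $\partial$ for differentiation in one variable. By \eqref{eq:q},
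\[
q_P(X)=(\cE(\partial)w)(S),\qquad w_P(G)=w(N),\qquad N\sim\mathcal N(0,\sigma^2).
\]
Applying this to the translates of $w$, we get for all real $a$ and $t$
\[
\big|\P\big((\cE(\partial)w)(S-a)\le t\big)-\P\big(w(N-a)\le t\big)\big|\le\D_m .
\]
Let $A,L>0$, and integrate over $|a|\le A\sigma+L$. If $|S|\le A\sigma$, then $S-a$ sweeps out all of $[-L,L]$. This event has probability at least $1-A^{-2}$, and the same is true for $N$. We obtain
\begin{align}
\E\Leb\{|s|\le L:\cE(\partial)w(s)\le t\}&\le\Leb\{s\in\R:w(s)\le t\}+2L\rho,\label{eq:T1}\\
\Leb\{|s|\le L:w(s)\le t\}&\le\E\Leb\{s\in\R:\cE(\partial)w(s)\le t\}+2L\rho,\label{eq:T2}
\end{align}
where $\rho=\inf_{A>0}\{A^{-2}+(1+A\sigma/L)\D_m\}$. By \eqref{eq:contra} and $\sigma\le\lambda$, we have $\rho\to0$ whenever $L/m$ is bounded away from zero. Both inequalities involve only the law of $\cE$.

\medskip\noindent
\textbf{Tightness.} Put $\xi_j'=\xi_j\ind_{\{|\xi_j|\le1\}}$. By Lemma~\ref{lem:basic}(a),
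\begin{equation}\label{eq:norm}
n\,\E\psi(\xi_1)+n\,|\E(\xi_1')^3|\asymp1 .
\end{equation}
The sums $\sum_j(\xi_j')^2$ and $\sum_j(\xi_j')^3$ have variance at most $n\E(\xi_1')^4\le C$. Also, $\sum_j(\xi_j^2-(\xi_j')^2)$ is non-negative with mean at most $C$. Hence $\E|\Gamma_2|\le C$ and $\E|\sum_j(\xi_j')^3|\le C$.

For every complex $x$,
\[
\log|1+x|-\Re\big(x-\tfrac12x^2\big)\le\min\big\{|x|^2,\ \tfrac13\Re x^3+C|x|^4\big\}.
\]
Take $x=\xi_jz$, and use the first bound if $|\xi_j|>1$ and the second otherwise. For $R\ge1$, the maximum $\mathcal M_R=\max_{|z|\le R}|\cE(z)|$ then satisfies
\[
\log\mathcal M_R\le CR^4\Big(|\Gamma_2|+\Big|\sum_j(\xi_j')^3\Big|+\sum_j\psi(\xi_j)\Big).
\]
The right side has bounded mean. By Montel's theorem, the laws of $\cE$ are tight in the space of entire functions with locally uniform convergence.

\subsection{Bounded degree}

Take $L=1$, so that $\rho\to0$. For $w(s)=s^2$, we have $\cE(\partial)w=s^2+\Gamma_2$. Inequality \eqref{eq:T1} with $t=0$ shows that the negative part $\Gamma_2^-$ tends to zero in probability. Since $\E|\Gamma_2|\le C$, also $\E(\Gamma_2^-)^{1/2}\to0$. Inequality \eqref{eq:T2} with $t=1$ gives
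\[
1-o(1)\le\E\sqrt{(1-\Gamma_2)^+}\le1+\E(\Gamma_2^-)^{1/2}-\tfrac12\E\min\{\Gamma_2^+,1\}.
\]
Hence $\Gamma_2\to0$ in probability.

For $w(s)=s^4$, formula \eqref{eq:E} gives
\[
\cE(\partial)w=s^4+8\Gamma_3s-6\Gamma_4+(6\Gamma_2s^2+3\Gamma_2^2).
\]
The term in brackets tends to zero in probability, uniformly on $[-1,1]$. Suppose that $|\Gamma_3|+\Gamma_4\ge\varepsilon$, and consider the half of $[-1,1]$ on which $\Gamma_3s\le0$. Since $\Gamma_4\ge0$, the other terms are at most $-c_\varepsilon$ on a subinterval of length $c_\varepsilon$, where $c_\varepsilon>0$ depends only on $\varepsilon$. Inequality \eqref{eq:T1} with $t=0$ therefore forces $\Gamma_3,\Gamma_4\to0$ in probability.

\subsection{Growing degree}

Replacing $m$ by $m-1$ where necessary, assume that $m$ is even. By tightness and Skorokhod's theorem, we may pass to a subsequence and assume that $\cE\to\cE_\infty$ locally uniformly, almost surely. We show that $\cE_\infty\equiv1$. By \eqref{eq:E}, this gives $\Gamma_2,\Gamma_3,\Gamma_4\to0$ in probability.

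Fix $\omega>0$. Let $F(s)$ be one of $\pm\cos\omega s$ and $\pm(\cos\omega s+\cos2\omega s)$, and write $F(s)=\sum_{|l|\le2}c_le^{\ii l\omega s}$ with $\sum_l|c_l|\le2$. Define the real random function
\[
F_\infty(s):=\sum_lc_l\,\cE_\infty(\ii l\omega)\,e^{\ii l\omega s}.
\]
Let $\Theta$ be uniform on $[0,2\pi/\omega]$ and independent of $\cE_\infty$. We claim that
\begin{equation}\label{eq:law}
F_\infty(\Theta)\text{ and }F(\Theta)\text{ have the same law.}
\end{equation}
To prove this, let $F_m$ be the Taylor polynomial of $F$ of degree $m-1$ at zero, and set
\[
R=20\omega,\qquad\ell=m/R,\qquad w(s)=F_m(s)+(s/\ell)^m .
\]

\medskip\noindent
\textbf{Sublevel sets of $w$.} By Taylor's theorem and $m!\ge(m/e)^m$,
\[
|F(s)-F_m(s)|\le2\,\frac{(2\omega s)^m}{m!}\le2(e/10)^m(s/\ell)^m .
\]
Thus $w\ge F+\frac12(s/\ell)^m$. If $w(s)\le t$, then $F(s)\le t$ and $|s|\le\ell(2|t|+4)^{1/m}$. Since $\ell\to\infty$,
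\begin{equation}\label{eq:sub}
\Leb\{w\le t\}\le2\ell\,\big(\P(F(\Theta)\le t)+o(1)\big).
\end{equation}

\medskip\noindent
\textbf{Behaviour of $\cE(\partial)w$.} Fix $\varepsilon\in(0,1)$ and put $L=(1-\varepsilon)\ell$. Expand $e^{sz}\cE(z)=\sum_k\pi_k(s)z^k$, so that $\cE(\partial)s^k=k!\,\pi_k(s)$. For $|s|\le L$, Cauchy's estimate gives $|\pi_k(s)|\le\mathcal M_RR^{-k}e^{(1-\varepsilon)m}$. Since $\cE(\partial)F_m=\sum_lc_l\sum_{k<m}\pi_k(s)(\ii l\omega)^k$, it follows that
\[
\Big|\cE(\partial)F_m(s)-\sum_lc_l\,\cE(\ii l\omega)e^{\ii l\omega s}\Big|\le3\mathcal M_R(e/10)^m .
\]
Similarly, by Stirling's formula,
\[
|\cE(\partial)(s/\ell)^m|\le\mathcal M_R\,m!\,m^{-m}e^{(1-\varepsilon)m}\le e\sqrt m\,e^{-\varepsilon m}\mathcal M_R .
\]
Therefore $\sup_{|s|\le L}|\cE(\partial)w(s)-F_\infty(s)|\to0$ almost surely.

Divide \eqref{eq:T1} by $2L$. Fatou's lemma, the periodicity of $F_\infty$ and \eqref{eq:sub} give
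\[
\P(F_\infty(\Theta)<t)\le(1-\varepsilon)^{-1}\P(F(\Theta)\le t).
\]
Let $\varepsilon\to0$. The same inequality for $-F$ reads $\P(F_\infty(\Theta)>t)\le\P(F(\Theta)\ge t)$. Together, the two inequalities prove \eqref{eq:law}.

\medskip\noindent
\textbf{Identification of $\cE_\infty$.} Take $F(s)=\cos\omega s$. Then $F_\infty$ is a cosine with amplitude $|\cE_\infty(\ii\omega)|$. By \eqref{eq:law}, this amplitude is at most one almost surely, and has second moment one. It is therefore equal to one almost surely, for every fixed $\omega$.

Next take $F(s)=\cos\omega s+\cos2\omega s$. Comparing third moments in \eqref{eq:law} gives
\[
\tfrac34\,\E\Re\big[\cE_\infty(\ii\omega)^2\,\overline{\cE_\infty(2\ii\omega)}\big]=\tfrac34 .
\]
The expression in brackets has modulus one, so $\cE_\infty(2\ii\omega)=\cE_\infty(\ii\omega)^2$ almost surely. This holds simultaneously for all rational $\omega>0$. By analyticity, $\cE_\infty(2z)=\cE_\infty(z)^2$ for all $z$.

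By \eqref{eq:E}, $\cE_\infty(0)=1$ and $\cE_\infty'(0)=0$. If $e_kz^k$ were the first non-zero term of $\cE_\infty-1$, we would have $k\ge2$ and $2^ke_k=2e_k$, which is impossible. Hence $\cE_\infty\equiv1$.

\subsection{Conclusion}\label{sec:surrogates}

In both cases, $\Gamma_2,\Gamma_3,\Gamma_4\to0$ in probability. In particular, $\xi_j=\xi_j'$ for all $j$ with probability tending to one. The sum $\sum_j(\xi_j')^4$ has bounded mean and variance and tends to zero in probability. Hence $n\E(\xi_1')^4\to0$.

It follows that the variances of $\sum_j(\xi_j')^2$ and $\sum_j(\xi_j')^3$ tend to zero. The convergence of $\Gamma_2$ and $\Gamma_3$ then gives
\[
n\,\E\big[\xi_1^2\,\ind_{\{|\xi_1|>1\}}\big]=\sigma^2-n\,\E(\xi_1')^2\to0,\qquad n\,\E(\xi_1')^3\to0 .
\]
These three limits contradict \eqref{eq:norm}. This proves the lower bound for $\D_m$.

For $\D_m^Z$, put $m'=\min\{m,\max\{4,\lfloor\lambda\rfloor\}\}$. Since $\lambda\ge1$, we have $\frac12\min\{1,m/\lambda\}\le m'/\lambda\le4$. By \eqref{eq:Z} and Lemma~\ref{lem:basic}(d),
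\[
\D_m^Z\ge\D^Z_{m'}\ge\D_{m'}-Cm'n^{-1/4}\ge\frac{m'}\lambda\big(c-C\lambda n^{-1/4}\big).
\]
This gives the claim when $c_0$ is small enough.\qed

\section{Proofs for the applications}\label{app:appl}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
It suffices to estimate $\lambda$. For $\nu\in(2,3]$, we have $|e^{\ii x}-1-\ii x+x^2/2|\le|x|^\nu$. Hence $\Lambda(r)\le n(rb_\nu/\sqrt n)^\nu$, which gives (i). One more term of the expansion yields
\[
\Big|\Lambda(r)-\frac{\kappa r^3}{6\sqrt n}\Big|\le\frac{b_4^4r^4}{24n}.
\]
Since $\kappa\le b_4^3$, the bandwidth in (ii) is of order $n^{1/6}$ for large $n$. In (iii) it is at least $n^{1/4}/B$, and it is always at most $Cn^{1/4}$.

In (iv), integrating the tail shows that, as $t\to0$, $\E\psi(tY_1)$ is of order $t^\alpha$ and $\E[|tY_1|^3\ind_{\{|tY_1|\le1\}}]=O(t^\alpha)$. By Lemma~\ref{lem:basic}(a), $\lambda$ is of order $n^{1/2-1/\alpha}$. In (ii) and (iv), $\lambda\le c_0n^{1/4}$ for large $n$, so Theorem~\ref{thm:lower} also applies to $\D_m^Z$.
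\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LF}]
By Theorem~\ref{thm:lower}, $\D_m\to0$ if and only if $m/\lambda\to0$. By Lemma~\ref{lem:basic}(b) and $\Lambda(\lambda)=1$, this is equivalent to $\Lambda(m)\to0$. By Lemma~\ref{lem:basic}(b) again, $\Lambda(m)\asymp n\max_{|u|=m}|\chi_1(u)|$. Now apply Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Let $(g_l)$ be an orthonormal basis of $\mathcal F$, and project each $u_k$ onto the $k$-th tensor power of the span of $g_1,\dots,g_d$. The two random variables then become $q_P(X)$ and $w_P(G)$, where $Y_j=(g_l(V_j))_{l\le d}$ has $b_3\le b$. Corollary~\ref{cor:rates}(i) gives the bound for every $d$. As $d\to\infty$, both variables converge in $L_2$. The bound passes to the limit at common continuity points of the distribution functions, and hence everywhere by right-continuity.
\end{proof}

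\begin{proof}[Proof of Corollary~\ref{cor:V}]
It suffices to compare the distribution functions at zero, for $w\ne0$. If $w(x)\ne0$, Taylor's formula gives
\[
|w(x+y)-w(x)|\le|w(x)|\big(e^{M_w(x)|y|}-1\big).
\]
So $w(x+y)$ has the sign of $w(x)$ whenever $M_w(x)|y|\le1/2$. For an optimal coupling of $S$ and $G$ and any $\varepsilon>0$, Theorem~\ref{thm:deriv} and Markov's inequality bound the error by $Cm\varepsilon+\mathcal W_2(S,G)^2/\varepsilon^2$. Optimising over $\varepsilon$ gives the first claim.

For the second claim we use a theorem of Rio \cite{Rio}. If $\zeta_1,\dots,\zeta_n$ are i.i.d.\ with mean zero and variance one, the squared $\mathcal W_2$ distance from $n^{-1/2}\sum_j\zeta_j$ to $\mathcal N(0,1)$ is at most $C\,\E\zeta_1^4/n$. Coupling the coordinates independently gives $\mathcal W_2(S,G)^2\le CBd/n$.
\end{proof}

\end{document}
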